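\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfq}{\mathfrak q}
\newcommand{\mcL}{\mathcal L}

\title[A short proof for the interpolation $t$-Push TASEP]{A short proof of the probabilistic interpretation for interpolation Macdonald polynomials}
\author{Claude}
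\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Dali and Williams proved that the stationary distribution of the \emph{interpolation $t$-Push TASEP} is given by the interpolation ASEP polynomials at $q=1$, normalized by the interpolation Macdonald polynomial. Their proof combines the signed multiline queue formula, a reduction to distinct particles, and a recoloring theorem for nonsymmetric interpolation polynomials. We give a direct proof which needs none of these. The polynomials satisfy an inhomogeneous version of the qKZ equations, whose solution at $q=1$ is determined by the sum of its entries. A computation in the Hecke algebra shows that one step of the Markov chain takes solutions to solutions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Macdonald polynomials at $q=1$ are partition functions of particle systems on a ring. Cantini, de Gier, and Wheeler \cite{CdGW15} established this for the multispecies ASEP, where all the variables $x_i$ are equal to $1$. Ayyer, Martin, and Williams \cite{AMW25} then treated general $x_i$ by means of the multispecies $t$-Push TASEP. In both models the stationary weights are the \emph{ASEP polynomials} $F_\mu$.

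Ben Dali and Williams \cite{BDW26} extended the second result to the interpolation Macdonald polynomials of Knop and Sahi \cite{Kno97,Sah96}, using a new Markov chain, the \emph{interpolation $t$-Push TASEP}. The case of distinct particles also appears in \cite{FP26}. The purpose of this article is to give a short proof of their theorem (Theorem~\ref{thm:main}), which handles all partitions at once.

\subsection{Interpolation polynomials}\label{ssec:polys}
Throughout, $n\geq2$, $\bfx=(x_1,\dots,x_n)$, and
$$u:=t^{-n+1}.$$
To $\nu\in\NN^n$ we attach the point $\overline\nu$ with coordinates $\overline\nu_i=q^{\nu_i}t^{-k_i(\nu)}$, where
$$k_i(\nu):=\#\{j<i:\nu_j>\nu_i\}+\#\{j>i:\nu_j\geq\nu_i\}.$$
Fix a partition $\lambda=(\lambda_1,\dots,\lambda_n)$ of size $d$, and let $S_n(\lambda)$ be the set of its rearrangements. The following polynomials have coefficients in $\QQ(q,t)$ and degree at most $d$.

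\begin{definition}[{\cite{Kno97,Sah96}, \cite[Theorem 2.17]{BDW25}}]\label{def:polys}
The \emph{interpolation Macdonald polynomial} $P^*_\lambda$ is the unique symmetric polynomial with $[x^\lambda]P^*_\lambda=1$ which vanishes at $\overline\nu$ for all partitions $\nu\neq\lambda$ with $|\nu|\leq d$.

For $\mu\in S_n(\lambda)$, the \emph{interpolation ASEP polynomial} $F^*_\mu$ is the unique polynomial with $[x^\tau]F^*_\mu=\delta_{\tau,\mu}$ for $\tau\in S_n(\lambda)$ which vanishes at $\overline\nu$ for all $\nu\in\NN^n\setminus S_n(\lambda)$ with $|\nu|\leq d$. Its homogeneous part of degree $d$ is the ASEP polynomial $F_\mu$.
\end{definition}

These polynomials can be specialized to $q=1$ and $0<t<1$. Indeed, $F^*_\mu$ is the image of a nonsymmetric interpolation polynomial under Hecke operators \cite{BDW25}, so by \cite[Proposition 5.3]{Kno97} the denominators in $F^*_\mu$ and $P^*_\lambda$ are products of $q$, $t$, and factors $1-q^at^b$ with $b\geq1$.

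\subsection{The interpolation \texorpdfstring{$t$}{t}-Push TASEP}
Suppose that $0<t<1$ and that $x_k>u$ for all $k$. The numbers
$$\mfp_k:=\frac{(1-t)u}{x_k-tu}\qquad\text{and}\qquad\mfq_k:=\frac{(1-t)x_k}{x_k-tu}$$
then lie in $(0,1)$, and $1-\mfq_k=t(1-\mfp_k)$.

\begin{definition}[\cite{BDW26}]\label{def:chain}
Let $\lambda_n=0$. We view $\mu\in S_n(\lambda)$ as a ring whose site $k$ holds a particle labeled $\mu_k$, the label $0$ being a vacancy. A transition of the \emph{interpolation $t$-Push TASEP} from $\mu$ has three steps.
\begin{enumerate}[label=(Step \arabic*),start=0,leftmargin=*]
\item A site $j$ is chosen with probability $P_j$ proportional to
$$\prod_{k<j}(x_k-tu)\prod_{k>j}(x_k-u).$$
\item The particle at site $j$ is lifted and becomes \emph{active}. It circles clockwise through the other $n-1$ sites. At a site holding a smaller label, it passes with probability $t$; otherwise it takes the site, and the former occupant becomes active and moves on in the same way. All other sites are passed. The step ends when the active label is $0$, which is at once if $\mu_j=0$.
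\item The active particle, now labeled $0$, is placed before site $1$, and the sites $1,\dots,j-1$ are visited in order. When the active label is $a$ and site $k$ holds $b$, the two particles trade roles with probability $\mfp_k$ if $b\geq a$, and with probability $\mfq_k$ if $b<a$. The last active particle fills site $j$.
\end{enumerate}
We write $\PP=\PP(\bfx)$ for the transition matrix.
\end{definition}

With positive probability, a transition just exchanges a prescribed particle with a prescribed vacancy. The chain is therefore irreducible, and has a unique stationary distribution $\pi^*_\lambda$.

\begin{thm}[\cite{BDW26}]\label{thm:main}
Let $0<t<1$ and $x_1,\dots,x_n>t^{-n+1}$. Then $P^*_\lambda(\bfx;1,t)\neq0$, and for every $\mu\in S_n(\lambda)$,
$$\pi^*_\lambda(\mu)=\frac{F^*_\mu(\bfx;1,t)}{P^*_\lambda(\bfx;1,t)}.$$
\end{thm}

The statement and its proof also apply when $\lambda_n>0$, if the smallest label is treated as the vacancy.

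\subsection{Strategy of proof}
We collect the polynomials $F^*_\mu$ in a row vector $\bF^*$. This vector satisfies linear equations which describe the effect of exchanging two adjacent variables and of rotating the variables. At $q=1$, a solution whose entries sum to zero must vanish. We show that multiplication by $\PP$ preserves solutions. Then $\bF^*\PP-\bF^*$ is a solution whose entries sum to zero, and so $\bF^*$ is stationary.

What makes the computation short is that Step 1, with its unbounded number of laps, is given by the limit $\Pi$ of the powers of a single Cherednik element $Y$, and that the same $Y$ occurs in the equation for rotating the variables.

Beyond the facts in Section~\ref{ssec:polys}, we quote two results: Knop's interpolation theorem and the qKZ equations for the homogeneous polynomials $F_\mu$ (Theorems~\ref{thm:knop} and~\ref{thm:hom}). By comparison, the proof in \cite{BDW26} rests on the signed multiline queue formula of \cite{BDW25}, the factorization of $P^*_\lambda$ at $q=1$, and interpolation analogues of results from \cite{AS19,AMW25}.

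\subsection{On the qKZ equations}
The homogeneous equations are those of Kasatani and Takeyama \cite{KT07}, and were applied to the ASEP in \cite{CdGW15}. The exchange relations for $F^*_\mu$ are \cite[Proposition 2.10]{BDW25}. Our replacement for cyclic symmetry is in substance the eigenvalue equation for Knop's inhomogeneous Cherednik operators \cite[Theorem 3.6]{Kno97}, written in the basis $F^*_\mu$, and our derivation of both relations follows his vanishing arguments.

The idea of combining $R$-matrix intertwining with Perron--Frobenius uniqueness is familiar from Di Francesco and Zinn-Justin \cite{DFZJ05} and Cantini \cite{Can16}. For particle systems viewed as walks on Hecke algebras, see Bufetov \cite{Buf20}. The ordinary $t$-Push TASEP has been studied through the Yang--Baxter equation by Aggarwal, Nicoletti, and Petrov \cite{ANP25} and by Ayyer and Kuniba \cite{AK25}, and Defant \cite{Def24} obtained other chains with weights $F_\mu$ from the qKZ equations. To our knowledge, the formula for $\PP$ in Proposition~\ref{prop:matrix} and the commutation relation in Proposition~\ref{prop:cyclic} are new.

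\medskip

In Section~\ref{sec:matrix} we write down the transition matrix. Section~\ref{sec:qkz} contains the equations for $\bF^*$ and the uniqueness of their solution. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{The transition matrix}\label{sec:matrix}

All matrices are indexed by $S_n(\lambda)$ and act on row vectors, so $AB$ means ``first $A$, then $B$''. We identify scalars with scalar matrices, and write $\one$ for the all-ones column vector.

\subsection{The Hecke algebra}
For $1\leq i\leq n-1$, let $\sigma_i$ be the stochastic matrix which exchanges $\mu_i$ and $\mu_{i+1}$ with probability $t$ if $\mu_i>\mu_{i+1}$, and with probability $1$ otherwise. This is the standard action of the Hecke algebra on words:
\begin{equation}\label{eq:hecke}
\begin{gathered}
\sigma_i^2=(1-t)\sigma_i+t,\qquad \sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\\
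\sigma_i\sigma_k=\sigma_k\sigma_i\quad\text{for }|i-k|>1.
\end{gathered}
\end{equation}
Let $\omega$ be the permutation matrix of the rotation $\mu\mapsto(\mu_n,\mu_1,\dots,\mu_{n-1})$. Since it shifts positions by one,
\begin{equation}\label{eq:shift}
\sigma_i\omega=\omega\sigma_{i+1}\quad\text{for }i\leq n-2,\qquad \sigma_{n-1}\omega^2=\omega^2\sigma_1.
\end{equation}
We set
$$A_j:=\sigma_j\cdots\sigma_{n-1}\,\omega\quad(1\leq j\leq n),\qquad Y:=A_1,\qquad U:=\omega\sigma_1^{-1}.$$

\begin{lem}\label{lem:commute}
We have $\sigma_iA_j=A_j\sigma_i$ for $i>j$, and $\sigma_iA_j=A_j\sigma_{i+1}$ for $i<j-1$. The matrix $Y$ commutes with $\sigma_2,\dots,\sigma_{n-1}$ and with $U$.
\end{lem}

\begin{proof}
By \eqref{eq:hecke}, moving $\sigma_i$ from the left to the right of $\sigma_j\cdots\sigma_{n-1}$ turns it into $\sigma_{i-1}$ if $i>j$, and leaves it unchanged if $i<j-1$. Moving it past $\omega$ then raises its index by one. This proves all the claims except the one about $U$. For that one, \eqref{eq:shift} gives
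$$Y\omega=\sigma_1\cdots\sigma_{n-2}\,\omega^2\sigma_1=\omega\,\sigma_2\cdots\sigma_{n-1}\,\omega\sigma_1=UY\sigma_1,$$
that is, $YU=UY$.
\end{proof}

\subsection{A formula for \texorpdfstring{$\PP$}{P}}
It is convenient to use the parameters
$$y_k:=\frac{\mfp_k}{1-\mfp_k}=\frac{(1-t)u}{x_k-u},\qquad\text{for which}\qquad 1+y_k=\frac{x_k-tu}{x_k-u}.$$

\begin{prop}\label{prop:matrix}
The limit $\Pi:=\lim_{m\to\infty}Y^m$ exists. We have $\PP=H/Z$, where $Z:=\prod_{k=1}^n(1+y_k)-1$ and
\begin{equation}\label{eq:H}
H(\bfx):=\sum_{j=1}^n y_j\,A_j\,\Pi\,B_j,\qquad B_j:=(\sigma_1+y_1)\cdots(\sigma_{j-1}+y_{j-1}).
\end{equation}
\end{prop}

\begin{proof}
Suppose that site $j$ is chosen. We record each intermediate state as a word of length $n$: list the labels on the sites other than $j$ in order, and insert the active label at its current location. The initial word is $\mu$, with the active letter in position $j$. When the active letter is in position $k$ and meets the next site, the two letters are exchanged if it passes, and stay in place if the particles trade roles. In either case the new active letter is in position $k+1$.

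In Step 1 such a meeting has matrix $\sigma_k$, and $\omega$ brings the active letter from the end of the word to the front. So $A_j$ carries it to the front for the first time, and each further lap is $Y$. A positive active label drops during a lap with probability at least $1-t$, while an active $0$ passes every site and returns the same word. Hence $\Pi$ exists, and $A_j\Pi$ produces the outcome of Step 1 with the active $0$ in front. This is the word from which Step 2 starts.

Since $1-\mfq_k=t(1-\mfp_k)$, the meeting with site $k<j$ in Step 2 has matrix
$$\mfp_k+(1-\mfp_k)\sigma_k=\frac{\sigma_k+y_k}{1+y_k}.$$
After these $j-1$ meetings the active letter is in position $j$, and the word is the new state. Finally, $P_j$ is proportional to $y_j\prod_{k<j}(1+y_k)$, and the sum of these numbers telescopes to $Z$.
\end{proof}

Being the limit of the powers of $Y$, the matrix $\Pi$ satisfies $Y\Pi=\Pi Y=\Pi$ and commutes with every matrix that commutes with $Y$.

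\begin{example}
Let $\lambda=(1,0)$, with the states in the order $(1,0),(0,1)$. Then
$$\sigma_1=\begin{pmatrix}1-t&t\\1&0\end{pmatrix},\qquad Y=\begin{pmatrix}t&1-t\\0&1\end{pmatrix},\qquad \Pi=\begin{pmatrix}0&1\\0&1\end{pmatrix}.$$
Both rows of $H$ equal $(y_2,\;y_1+y_1y_2)$. This vector is proportional to $(F^*_{(1,0)},F^*_{(0,1)})=(x_1-t^{-1},\;x_2-1)$.
\end{example}

\section{The interpolation qKZ equations}\label{sec:qkz}

\subsection{Two classical results}
Until Section~\ref{ssec:unique}, $q$ and $t$ are indeterminates. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and recall the Hecke operators
$$T_i:=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i),$$
which act on polynomials and satisfy $(T_i-t)(T_i+1)=0$.

\begin{thm}[{\cite[Theorem 2.2]{Kno97}}]\label{thm:knop}
A polynomial of degree less than $d$ which vanishes at $\overline\nu$ for all $\nu\in\NN^n$ with $|\nu|<d$ is zero.
\end{thm}

(Knop lists the coordinates in the reverse order.)

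\begin{thm}[{\cite{KT07,CdGW15}; see \cite[Section 1.4]{CMW22}}]\label{thm:hom}
The ASEP polynomials satisfy $T_iF_\mu=F_{s_i\mu}$ if $\mu_i>\mu_{i+1}$, $T_iF_\mu=tF_\mu$ if $\mu_i=\mu_{i+1}$, and
$$F_{(\mu_n,\mu_1,\dots,\mu_{n-1})}(qx_n,x_1,\dots,x_{n-1})=q^{\mu_n}F_\mu(\bfx).$$
\end{thm}

Let $\bF$ and $\bF^*$ be the row vectors with entries $F_\mu$ and $F^*_\mu$. Let $\omega_q$ be $\omega$ with row $\mu$ multiplied by $q^{\mu_n}$. In view of the quadratic relation for $T_i$, Theorem~\ref{thm:hom} says that
\begin{equation}\label{eq:hom}
(T_i+1-t)\bF=\bF\sigma_i,\qquad \bF(x_2,\dots,x_n,x_1/q)\,\omega_q=\bF(\bfx).
\end{equation}

\subsection{The equations}
Define
$$R_i(a,b):=\frac{(b-a)\sigma_i+(1-t)a}{b-ta}.$$
The rows of this matrix sum to $1$, and $R_i(0,b)=\sigma_i$.

\begin{prop}\label{prop:qkz}
The vector $\bG=\bF^*$ satisfies
\begin{gather}
\bG(s_i\bfx)=\bG(\bfx)\,R_i(x_i,x_{i+1})\qquad(1\leq i\leq n-1),\label{eq:E}\\
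(x_1-u)\,\bG(x_2,\dots,x_n,x_1/q)\,\omega_q=\bG(\bfx)\,(x_1-u\,\sigma_1\cdots\sigma_{n-1}\omega_q).\label{eq:C}
\end{gather}
Moreover, $\bF^*\one=P^*_\lambda$.
\end{prop}

\begin{proof}
Call a polynomial, or a vector of polynomials, \emph{null} if it vanishes at all $\overline\nu$ with $|\nu|<d$. The vector $\bF^*$ is null by definition.

Solving for $\bG(s_i\bfx)$ shows that \eqref{eq:E} is equivalent to $(T_i+1-t)\bG=\bG\sigma_i$. For $\bG=\bF^*$, the difference of the two sides of this last equation has degree less than $d$, by \eqref{eq:hom}. It is also null. Indeed, if $\nu_i\neq\nu_{i+1}$ then $s_i\overline\nu=\overline{s_i\nu}$, and if $\nu_i=\nu_{i+1}$ then $t\overline\nu_i=\overline\nu_{i+1}$, so that the term of $T_i$ containing $s_i$ vanishes at $\overline\nu$. Theorem~\ref{thm:knop} now gives \eqref{eq:E}.

Let $D$ be the difference of the two sides of \eqref{eq:C} for $\bG=\bF^*$. Its part of degree $d+1$ vanishes by \eqref{eq:hom}. It also vanishes at $x_1=0$, because \eqref{eq:E} gives
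$$\bF^*(x_2,\dots,x_n,0)=\bF^*(0,x_2,\dots,x_n)\,\sigma_1\cdots\sigma_{n-1}.$$
So $D/x_1$ is polynomial of degree less than $d$. If $\nu_1=0$ then $\overline\nu_1=u$, and if $\nu_1>0$ then
$$(\overline\nu_2,\dots,\overline\nu_n,\overline\nu_1/q)=\overline{(\nu_2,\dots,\nu_n,\nu_1-1)}.$$
Hence both sides of \eqref{eq:C} are null, and so is $D/x_1$. By Theorem~\ref{thm:knop}, $D=0$.

Finally, $\bF^*\one$ is symmetric by \eqref{eq:E}, and it has the normalization and the zeros which define $P^*_\lambda$.
\end{proof}

\subsection{Uniqueness at \texorpdfstring{$q=1$}{q=1}}\label{ssec:unique}
From now on we fix $0<t<1$ and put $q=1$. With
$$\bfx^\circ:=(x_2,\dots,x_n,x_1),\qquad N:=\frac{1-Y}{1-t},$$
equation \eqref{eq:C} becomes
\begin{equation}\label{eq:C1}
\bG(\bfx^\circ)\,\omega=\bG(\bfx)\,\frac{x_1-uY}{x_1-u}=\bG(\bfx)\,(1+y_1N).
\end{equation}
By a \emph{solution} we mean a row vector of real rational functions of $\bfx$ which satisfies \eqref{eq:E} and \eqref{eq:C1}.

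\begin{lem}\label{lem:unique}
If $\bG$ is a solution and $\bG\one=0$, then $\bG=0$.
\end{lem}

\begin{proof}
Take a generic point $\bfx$ with $u<x_1<x_k$ for all $k>1$, and put $r=u/x_1$. Moving $x_1$ to the end with \eqref{eq:E} and back to the front with \eqref{eq:C1}, we obtain $\bG(\bfx)=\bG(\bfx)K$, where
$$K:=R_1(x_1,x_2)\cdots R_{n-1}(x_1,x_n)\;\omega\;(1-r)\sum_{m\geq0}r^mY^m.$$
Each $R_i(x_1,x_{i+1})$ is a convex combination of $1$ and $\sigma_i$ with positive weights. So $K$ is stochastic, and allows every transition of $\omega$ and of $\omega Y$.

If $\mu_1>\mu_2$, then with positive probability $Y$ exchanges these two letters and changes nothing else. Together with rotations, this move sorts any word into weakly increasing order. Thus $K$ has a single recurrent class, and the vectors it fixes are the multiples of one probability vector. As $\bG(\bfx)\one=0$, we get $\bG(\bfx)=0$. This holds on an open set, so $\bG=0$.
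\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

We first show that the matrix $H$ of \eqref{eq:H} is compatible with the two equations which define a solution.

\subsection{Exchanging two variables}

\begin{prop}\label{prop:exchange}
We have $R_i(x_i,x_{i+1})\,H(s_i\bfx)=H(\bfx)\,R_i(x_i,x_{i+1})$.
\end{prop}

\begin{proof}
Put $a=y_i$, $b=y_{i+1}$ and $\beta=(1-t)x_i/(x_{i+1}-x_i)$. Then $R_i(x_i,x_{i+1})$ is a scalar multiple of $\sigma_i+\beta$, and $\beta(a-b)=b(a+1-t)$. If two linear operators $X$ and $X'$ both satisfy the quadratic relation in \eqref{eq:hecke}, then
\begin{equation}\label{eq:key}
(X+\beta)(bX+aX'+ab)=(aX+bX'+ab)(X'+\beta),
\end{equation}
because the difference of the two sides is $\bigl(b(a+1-t)-\beta(a-b)\bigr)(X-X')$. We now prove $(\sigma_i+\beta)H(s_i\bfx)=H(\bfx)(\sigma_i+\beta)$ by considering the terms of \eqref{eq:H} in three groups.
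\begin{itemize}[leftmargin=*]
\item A term with $j<i$ does not involve $x_i$ or $x_{i+1}$. By Lemma~\ref{lem:commute} and \eqref{eq:hecke}, each of $A_j$, $\Pi$ and $B_j$ commutes with $\sigma_i$.

\item For $j>i+1$, Lemma~\ref{lem:commute} gives $(\sigma_i+\beta)A_j\Pi=A_j\Pi(\sigma_{i+1}+\beta)$. Take $X=\sigma_{i+1}$ and $X'=\sigma_i$ in \eqref{eq:key}, and add the identity $(X+\beta)X'X=X'X(X'+\beta)$, which is the braid relation. The result is the Yang--Baxter equation
$$(\sigma_{i+1}+\beta)(\sigma_i+b)(\sigma_{i+1}+a)=(\sigma_i+a)(\sigma_{i+1}+b)(\sigma_i+\beta).$$
Therefore $(\sigma_{i+1}+\beta)B_j(s_i\bfx)=B_j(\bfx)(\sigma_i+\beta)$, as required.

\item The terms $j=i$ and $j=i+1$ add up to $a\sigma_ih+bh\sigma_i+abh$, where $h=A_{i+1}\Pi B_i$ does not involve $x_i$ or $x_{i+1}$. Let $X$ and $X'$ be left and right multiplication by $\sigma_i$. These operators commute, and the required identity is \eqref{eq:key} applied to $h$.\qedhere
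\end{itemize}
\end{proof}

\subsection{Rotating the variables}
Here we write $\sigma=\sigma_1$ and $[A,B]=AB-BA$.

\begin{lem}\label{lem:bracket}
We have $[N,\omega\Pi\sigma]=[\omega,\Pi]$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:commute}, the matrix $\sigma^{-1}Y\sigma^{-1}=\sigma_2\cdots\sigma_{n-1}U$ commutes with $Y$, and hence with $\Pi$. In other words, $Y\sigma^{-1}\Pi\sigma=\sigma\Pi\sigma^{-1}Y$. Substituting $t\sigma^{-1}=\sigma-(1-t)$ and using $Y\Pi=\Pi Y=\Pi$, we get
$$[Y,\sigma\Pi\sigma]=(1-t)[\Pi,\sigma],\qquad\text{that is,}\qquad[N,\sigma\Pi\sigma]=[\sigma,\Pi].$$
Now multiply on the left by $U$, which commutes with $N$ and $\Pi$ and satisfies $U\sigma=\omega$.
\end{proof}

\begin{prop}\label{prop:cyclic}
We have $(1+y_1N)\,\omega^{-1}H(\bfx^\circ)\,\omega=H(\bfx)\,(1+y_1N)$.
\end{prop}

\begin{proof}
For a matrix $X$, put
$$\mcL(X):=\sum_{j=2}^ny_j\;\sigma_j\cdots\sigma_{n-1}\;X\;(\sigma_2+y_2)\cdots(\sigma_{j-1}+y_{j-1}).$$
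Only $\sigma_2,\dots,\sigma_{n-1}$ occur here, so $N$ and $\Pi$ can be moved inside $\mcL$ from either side. Separating the term $j=1$ in \eqref{eq:H} gives
\begin{equation}\label{eq:H1}
H(\bfx)=y_1\Pi+\mcL(\omega\Pi\sigma+y_1\omega\Pi).
\end{equation}
We claim that
\begin{equation}\label{eq:H2}
\omega^{-1}H(\bfx^\circ)\,\omega=y_1\Pi+\mcL(\omega\Pi\sigma+y_1\Pi\omega).
\end{equation}

The first $n-1$ terms of $H(\bfx^\circ)$ are
$$\sum_{j=2}^ny_j\,\sigma_{j-1}\cdots\sigma_{n-1}\,\omega\Pi\,(\sigma_1+y_2)\cdots(\sigma_{j-2}+y_{j-1}).$$
By \eqref{eq:shift}, they contribute $\mcL(\omega^{-1}\sigma_{n-1}\omega\Pi\omega)$ to the left side of \eqref{eq:H2}, and
$$\omega^{-1}\sigma_{n-1}\omega\,\Pi\omega=\omega U^{-1}\Pi\omega=\omega\Pi U^{-1}\omega=\omega\Pi\sigma.$$
The last term of $H(\bfx^\circ)$ contributes $y_1\Pi(\sigma_1+y_2)\cdots(\sigma_{n-1}+y_n)\omega$. Expand this product according to the last factor, if any, from which the scalar is taken:
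\begin{align*}
&(\sigma_1+y_2)\cdots(\sigma_{n-1}+y_n)\,\omega\\
&\qquad=Y+\sum_{j=2}^ny_j\,(\sigma_1+y_2)\cdots(\sigma_{j-2}+y_{j-1})\,\sigma_j\cdots\sigma_{n-1}\,\omega=Y+\mcL(\omega).
\end{align*}
So this contribution is $y_1\Pi+\mcL(y_1\Pi\omega)$, which proves \eqref{eq:H2}.

Multiply \eqref{eq:H2} on the left, and \eqref{eq:H1} on the right, by $1+y_1N$. Since $N\Pi=\Pi N=0$, the difference of the results is
$$y_1\,\mcL\bigl([N,\omega\Pi\sigma]-[\omega,\Pi]\bigr),$$
and this is zero by Lemma~\ref{lem:bracket}.
\end{proof}

\subsection{The stationary distribution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:qkz}, $\bF^*$ is a solution at $q=1$. Since $Z$ is symmetric in $\bfx$, Propositions~\ref{prop:exchange} and~\ref{prop:cyclic} hold with $\PP=H/Z$ in place of $H$. Hence $\bG=\bF^*\PP$ is also a solution:
\begin{align*}
\bG(s_i\bfx)&=\bF^*(\bfx)\,R_i(x_i,x_{i+1})\,\PP(s_i\bfx)=\bG(\bfx)\,R_i(x_i,x_{i+1}),\\
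\bG(\bfx^\circ)\,\omega&=\bF^*(\bfx)\,(1+y_1N)\,\omega^{-1}\PP(\bfx^\circ)\,\omega=\bG(\bfx)\,(1+y_1N).
\end{align*}
As $\PP\one=\one$, Lemma~\ref{lem:unique} applies to $\bF^*\PP-\bF^*$ and gives $\bF^*\PP=\bF^*$. The chain is irreducible and $\bF^*\one=P^*_\lambda$, so
\begin{equation}\label{eq:final}
F^*_\mu(\bfx;1,t)=\pi^*_\lambda(\mu)\,P^*_\lambda(\bfx;1,t)\qquad\text{for all }\bfx\in(u,\infty)^n.
\end{equation}

It remains to check that we may divide by $P^*_\lambda(\bfx;1,t)$ at every such point. Multiplying \eqref{eq:C} on the right by $\omega_q^{-1}\one$ gives
$$(x_1-u)\,P^*_\lambda(x_1/q,x_2,\dots,x_n;q,t)=\sum_\mu(x_1q^{-\mu_1}-u)\,F^*_\mu(\bfx;q,t).$$
Differentiate with respect to $q$ at $q=1$. The terms $(x_1-u)\,\partial_qP^*_\lambda$ on the two sides cancel, and with \eqref{eq:final} we obtain, at $q=1$,
$$(x_1-u)\,\partial_{x_1}P^*_\lambda=\sum_\mu\mu_1F^*_\mu=P^*_\lambda\cdot\sum_\mu\mu_1\,\pi^*_\lambda(\mu).$$
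The last sum lies in $[0,\lambda_1]$, whereas the logarithmic derivative of a nonzero polynomial has a pole at each of its roots. So if $P^*_\lambda$ vanishes at a point of $(u,\infty)^n$, then it vanishes on the whole line through that point in the direction $x_1$. By symmetry the same holds in every coordinate direction, so $P^*_\lambda$ would vanish identically. This contradicts $[x^\lambda]P^*_\lambda=1$.
\end{proof}

\end{document}
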